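\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{xcolor}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\fin}{fin}

\begin{document}

\baselineskip=17pt

\title{A parity proof of a choice-free cardinal equality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Write $\fin(\mathfrak{a})$ for the number of finite subsets of a set with $\mathfrak{a}$ elements.
Shen showed in $\mathsf{ZF}$ that
\[
2^{\fin(\mathfrak{a})^n}=2^{[\fin(\mathfrak{a})]^n}
\]
whenever $\mathfrak{a}$ is infinite and $n$ is a natural number.
We give a short, self-contained proof of this theorem, in which one count modulo~$2$
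takes the place of the Ramsey-theoretic argument.
The same count proves L\"auchli's lemma and its generalization by Hu and Shen.
\end{abstract}

\maketitle

\section{Introduction}
Given a set $A$ of cardinality $\mathfrak{a}$, write $\fin(\mathfrak{a})$ for the number of finite subsets of $A$.
Then $\fin(\mathfrak{a})^n$ counts the ordered $n$-tuples of such subsets,
and $[\fin(\mathfrak{a})]^n$ counts the $n$-element sets of them.
For infinite $\mathfrak{a}$ and $n\geqslant2$, these two cardinals coincide under the axiom of choice.
Without choice, there need not even be a surjection from the $n$-element sets
onto the $n$-tuples (cf.~\cite[Section~4]{Shen2021}).

Their powers behave better. The earliest theorem in this direction is L\"auchli's lemma
(cf.~\cite{Lauchli1961} or \cite[Lemma~5.27]{Halbeisen2017}):
in $\mathsf{ZF}$, every infinite cardinal $\mathfrak{a}$ satisfies
\[
2^{\aleph_0\cdot\fin(\mathfrak{a})}=2^{\fin(\mathfrak{a})}.
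\]
Shen~\cite{Shen2021} extended L\"auchli's method to tuples and obtained,
for infinite $\mathfrak{a}$ and $n\in\omega$, the equality
\begin{equation}\label{e:main}
2^{\fin(\mathfrak{a})^n}=2^{[\fin(\mathfrak{a})]^n}.
\end{equation}
Hu and Shen~\cite{HuShen2024} later derived both results from a theorem on finitary partitions.
These two proofs of \eqref{e:main}, the only ones we know of, follow the same plan.
A family of tuples is expressed as a nested difference of families closed under a certain operator,
and each closed family is coded by larger tuples.
The hard step is to show that the nesting terminates,
which takes two applications of a product version of Ramsey's theorem.

In this paper, we prove \eqref{e:main} without closure operators, iteration or Ramsey's theorem.
We first reduce it, by the laws of exponents, to a lemma about single finite sets, in which $n$ does not occur.
Then we prove the lemma by coding a family of $k$-element sets by those larger sets
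which include an \emph{odd number} of its members.
Such a code can be inverted by an explicit formula.
Finally, we deduce from the same lemma the results of L\"auchli and of Hu and Shen.

\section{Basic notions and facts}
All arguments take place in $\mathsf{ZF}$, and the notation follows \cite{Shen2021}.
A natural number $d$ is identified with $\{0,\dots,d-1\}$.
A set is \emph{infinite} if it is not equinumerous to a natural number.
By induction, an infinite set has subsets of every finite size,
and this is the only property of infinite sets that we need.

\begin{definition}
Let $A$ and $B$ be sets of cardinalities $\mathfrak{a}$ and $\mathfrak{b}$, and let $k\in\omega$.
\begin{enumerate}[leftmargin=*, widest=1]
\item $\wp(A)$, $[A]^k$ and $\fin(A)$ consist of all subsets, the $k$-element subsets
      and the finite subsets of $A$, respectively.
      Their cardinalities are $2^{\mathfrak{a}}$, $[\mathfrak{a}]^k$ and $\fin(\mathfrak{a})$.
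\item $\mathfrak{a}\leqslant\mathfrak{b}$ if $A$ can be mapped injectively into $B$.
\item $\mathfrak{a}\leqslant^\ast\mathfrak{b}$ if some subset of $B$ can be mapped onto $A$.
\end{enumerate}
\end{definition}

The relation $\leqslant$ is antisymmetric by the Cantor--Bernstein theorem.
Taking inverse images shows that $\mathfrak{a}\leqslant^\ast\mathfrak{b}$ implies $2^{\mathfrak{a}}\leqslant2^{\mathfrak{b}}$.

\begin{fact}\label{f:product}
If $2^{\mathfrak{a}}\leqslant2^{\mathfrak{a}'}$ and $2^{\mathfrak{b}}\leqslant2^{\mathfrak{b}'}$,
then $2^{\mathfrak{a}\cdot\mathfrak{b}}\leqslant2^{\mathfrak{a}'\cdot\mathfrak{b}'}$.
\end{fact}
\begin{proof}
Composing with a fixed injection shows that exponentiation is monotone in the base. Hence
\[
2^{\mathfrak{a}\cdot\mathfrak{b}}=(2^{\mathfrak{a}})^{\mathfrak{b}}
\leqslant(2^{\mathfrak{a}'})^{\mathfrak{b}}=(2^{\mathfrak{b}})^{\mathfrak{a}'}
\leqslant(2^{\mathfrak{b}'})^{\mathfrak{a}'}=2^{\mathfrak{a}'\cdot\mathfrak{b}'}.\qedhere
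\]
\end{proof}

\section{The main theorem}
This section contains the whole proof of \eqref{e:main}.
Two ideas are retained from earlier work: coding small sets by supersets of reserved sizes
is due to L\"auchli~\cite{Lauchli1961}, and recovering the order of a tuple
from the sizes of its terms is taken from Shen~\cite{Shen2021}.

\begin{definition}
The \emph{level} of a non-empty finite set $y$ is the unique $d\geqslant1$ with
\[
d!\leqslant|y|<(d+1)!,
\]
and $r(y)$ is the remainder of $|y|$ on division by $d!$.
For a set $A$ and a set $D$ of positive integers, let $\fin_D(A)$ consist of
the non-empty finite subsets of $A$ whose level is in $D$. For $X\subseteq\fin(A)$, put
\[
\Phi_{A,D}(X)=\bigl\{y\in\fin_D(A)\bigm|\text{$|X\cap[y]^{r(y)}|$ is odd}\bigr\}.
\]
\end{definition}

Everything rests on one lemma.

\begin{lemma}\label{l:key}
If $A$ and $D$ are infinite, then $\Phi_{A,D}$ is an injection from $\wp(\fin(A))$ into $\wp(\fin_D(A))$.
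\end{lemma}

We postpone its proof and first derive Shen's theorem from it.

\begin{theorem}\label{t:main}
If $\mathfrak{a}$ is an infinite cardinal and $n\in\omega$, then
\[
2^{\fin(\mathfrak{a})^n}=2^{[\fin(\mathfrak{a})]^n}.
\]
\end{theorem}
\begin{proof}
For $n=0$ both sides equal $2$, so let $n\geqslant1$, and let $|A|=\mathfrak{a}$.
Let $D_1,\dots,D_n$ be the residue classes of the positive integers modulo $n$, and put $F_i=\fin_{D_i}(A)$.
The sets $F_i$ are pairwise disjoint, so $\langle y_1,\dots,y_n\rangle\mapsto\{y_1,\dots,y_n\}$
maps $F_1\times\dots\times F_n$ injectively into $[\fin(A)]^n$.
By Lemma~\ref{l:key}, $2^{\fin(\mathfrak{a})}\leqslant2^{|F_i|}$ for each $i$, and so Fact~\ref{f:product} gives
\[
2^{\fin(\mathfrak{a})^n}\leqslant2^{|F_1\times\dots\times F_n|}\leqslant2^{[\fin(\mathfrak{a})]^n}.
\]
Conversely, forgetting the order of a tuple with distinct terms shows that
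$[\fin(\mathfrak{a})]^n\leqslant^\ast\fin(\mathfrak{a})^n$,
whence $2^{[\fin(\mathfrak{a})]^n}\leqslant2^{\fin(\mathfrak{a})^n}$.
\end{proof}

\begin{proof}[Proof of Lemma~\textnormal{\ref{l:key}}]
Write $\Phi$ for $\Phi_{A,D}$. Let $x\in\fin(A)$ and let $k=|x|$.
Take a $d\in D$ with $d>k$, and take pairwise disjoint sets $B_0,\dots,B_{d-1}\subseteq A\setminus x$, each of size $d!$.
For $S\subseteq d$, put
\[
y_S=x\cup\bigcup_{j\in S}B_j.
\]
We show that for every $X\subseteq\fin(A)$,
\begin{equation}\label{e:decode}
x\in X\iff y_S\in\Phi(X)\text{ for an odd number of non-empty }S\subseteq d.
\end{equation}
The sets $y_S$ do not depend on $X$, and $x$ is arbitrary, so \eqref{e:decode} implies that $\Phi$ is injective.

Let $N_S=|X\cap[y_S]^k|$. We make three observations.
\begin{enumerate}[label=\upshape(\roman*), leftmargin=*, widest=iii]
\item \emph{$N_\varnothing$ is odd if and only if $x\in X$.}
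      Indeed, $[y_\varnothing]^k=\{x\}$.
\item \emph{For $S\neq\varnothing$, $N_S$ is odd if and only if $y_S\in\Phi(X)$.}
      Indeed, $|y_S|=|S|\cdot d!+k$ with $1\leqslant|S|\leqslant d$ and $k<d!$,
      so $y_S$ has level $d$ and $r(y_S)=k$.
\item \emph{$\sum_{S\subseteq d}N_S$ is even.}
      This sum counts the pairs $(z,S)$ with $z\in X$, $|z|=k$ and $z\subseteq y_S$.
      Since $k<d$, each such $z$ is disjoint from some $B_j$.
      Adding $j$ to $S$ or removing it does not affect whether $z\subseteq y_S$,
      so $z$ occurs in an even number of pairs.
\end{enumerate}
By (iii), $N_\varnothing$ is odd exactly when an odd number of the other $N_S$ are odd.
By (i) and (ii), this is \eqref{e:decode}.
\end{proof}

No choice is involved here. The map $\Phi_{A,D}$ is defined outright,
and the sets $B_j$ are taken for one $x$ at a time, only to verify that it is injective.

Observation (iii) is an instance of a classical fact: a polynomial of degree less than $d$
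over $\mathbb{F}_2$ sums to zero over $\mathbb{F}_2^d$.
The map $\Phi_{A,D}$ is assembled from inclusion matrices modulo~$2$, whose ranks over finite sets
were found by Wilson~\cite{Wilson1990}, following Gottlieb~\cite{Gottlieb1966} in characteristic zero.
The related question of when the values of a low-degree polynomial on some layers of the Boolean cube
determine its values on another is studied in \cite{Hegedus2010,SrinivasanVenkitesh2021}.
We have used no result of these papers.

\section{Further consequences}
Because $\Phi_{A,D}$ is defined uniformly in $A$ and $D$,
Lemma~\ref{l:key} may be applied to infinitely many pairs $(A,D)$ at once.
This gives short proofs of two more known results. For $m\in\omega$, let
\[
E_m=\{2^{m+1}(2l+1)\mid l\in\omega\}.
\]
These are pairwise disjoint infinite sets of integers greater than $1$.

\begin{corollary}[L\"auchli~\cite{Lauchli1961}]
If $\mathfrak{a}$ is an infinite cardinal, then
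\[
2^{\aleph_0\cdot\fin(\mathfrak{a})}=2^{\fin(\mathfrak{a})}.
\]
\end{corollary}
\begin{proof}
Let $|A|=\mathfrak{a}$. The sets $\fin_{E_m}(A)$ are pairwise disjoint, so by Lemma~\ref{l:key} the map
\[
\langle X_m\rangle_{m\in\omega}\mapsto\bigcup_{m\in\omega}\Phi_{A,E_m}(X_m)
\]
is an injection from $\wp(\fin(A))^\omega$ into $\wp(\fin(A))$. The reverse inequality is trivial.
\end{proof}

As in \cite{HuShen2024}, let $\mathcal{O}_n(A)$ be the set of $n$-tuples of pairwise disjoint finite subsets of $A$,
and let $\mathcal{B}_n(A)$ be the set of partitions of $A$ into finite blocks, exactly $n$ of which are not singletons.
For $\mathfrak{a}=|A|$, their cardinalities are written $\mathcal{O}_n(\mathfrak{a})$ and $\mathcal{B}_n(\mathfrak{a})$.

\begin{corollary}[Hu and Shen~\cite{HuShen2024}]
If $\mathfrak{a}$ is an infinite cardinal and $n\geqslant1$, then
\[
(2^{\mathcal{O}_n(\mathfrak{a})})^{\aleph_0}=2^{\mathcal{B}_n(\mathfrak{a})}.
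\]
\end{corollary}
\begin{proof}
Let $|A|=\mathfrak{a}$. For $m\in\omega$ and $0\leqslant i\leqslant n$, put
\[
P_{m,i}=\bigl\{\langle x_1,\dots,x_n\rangle\in\mathcal{O}_n(A)\bigm|
x_j\in\fin_{E_{mn+j}}(A)\text{ for }1\leqslant j\leqslant i\bigr\},
\]
so that $P_{m,0}=\mathcal{O}_n(A)$.
Let $i\geqslant1$. Fix all terms but the $i$-th of a tuple in $P_{m,i-1}$,
and let $A'$ be the infinite set obtained by removing their union from $A$.
The $i$-th term then ranges over $\fin(A')$ in $P_{m,i-1}$, and over $\fin_{E_{mn+i}}(A')$ in $P_{m,i}$.
Applying $\Phi_{A',E_{mn+i}}$ to each such section of a subset of $P_{m,i-1}$
therefore defines an injection from $\wp(P_{m,i-1})$ into $\wp(P_{m,i})$.
Composing these maps gives an injection from $\wp(\mathcal{O}_n(A))$ into $\wp(P_{m,n})$, defined uniformly in $m$.
The sets $P_{m,n}$ are pairwise disjoint, so their union $P$ satisfies
$(2^{\mathcal{O}_n(\mathfrak{a})})^{\aleph_0}\leqslant2^{|P|}$.

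Each term of a tuple in $P$ has at least two elements, and its level determines its position.
Hence we obtain an injection from $P$ into $\mathcal{B}_n(A)$ by sending each tuple
to the partition whose non-singleton blocks are its terms.
Thus $(2^{\mathcal{O}_n(\mathfrak{a})})^{\aleph_0}\leqslant2^{\mathcal{B}_n(\mathfrak{a})}$.
The same rule, applied to all tuples in $\mathcal{O}_n(A)$ whose terms have at least two elements,
shows that $\mathcal{B}_n(\mathfrak{a})\leqslant^\ast\mathcal{O}_n(\mathfrak{a})$, which gives the reverse inequality.
\end{proof}

\end{document}
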